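\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\title[The twisting class and the type change loci]{The twisting class and the type change loci of a generalized complex structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\maketitle

A generalized complex four-manifold may have several type change loci. It is proven here that it can be forced to have them. For every $N$ there is a closed four-manifold with a twisting class $H$ for which generalized complex structures exist, and all of them have at least $N$ loci. On these manifolds the least number of loci equals, up to an error of two, the dimension of the rational span of the periods of $H$. The same invariant obstructs stable generalized complex structures in every even dimension from six on.

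\section{Introduction}

Generalized complex structures \cite{Hi, Gu} live on a manifold $M$ together with a twisting class $[H]\in H^3(M;\R)$. Their type may jump, and this is what allowed Cavalcanti and Gualtieri \cite{CG1, CG2} to build them on four-manifolds that are neither complex nor symplectic. Torres \cite{To} found structures with more than one type change locus, and asked which four-manifolds are generalized complex. Torres--Yazinski \cite{TY} and Goto--Hayano \cite{GH} then produced arbitrarily many loci on a fixed manifold. Cavalcanti, Klaasse and Witte \cite{CKW} allowed the loci to cross. They constructed structures on many connected sums with copies of $S^1\times S^3$, and showed that in dimension four the crossings can be smoothed, which yields a \emph{stable} structure. Recently, Cavalcanti and Wensink \cite{CW} found almost-complex four-manifolds with no stable structure.

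The surgeries of \cite{To, TY, GH} increase the number of loci, and the twisting class is an output of the construction. In this note the class is prescribed, and the question is how few loci are possible. To our knowledge, no example was known in which a disconnected type change set is unavoidable. Let $r(H)$ be the dimension over $\Q$ of the span of the periods of $H$. The results are the following.

\begin{itemize}
\item On a positive definite four-manifold, an even generalized complex structure that induces the orientation and is not of complex type everywhere has at least $r(H)$ type change loci (Theorem \ref{lower}). The loci may be singular and degenerate.
\item An almost-complex connected sum of copies of $\CP$, $\overline{\CP}$, $S^2\times S^2$ and $S^1\times S^3$ with $b_2>0$ and non-negative Euler characteristic is generalized complex for \emph{every} twisting class (Theorem \ref{exist}).
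\item Let $m$ be odd, $l$ even, and $4\leq 2l\leq m+1$. On $m\CP\# l(S^1\times S^3)$, the least number $\mu(H)$ of loci among all $H$-twisted generalized complex structures satisfies
\[ r(H)\leq \mu(H)\leq r(H)+2. \]
In particular, $\mu(H)\geq l$ for almost every $H$ (Theorem \ref{main}).
\item For every closed oriented $N$ of even dimension, there are twisting classes on $S^3\times S^3\times N$ that carry no stable structure. From dimension eight on, this shows that crossings cannot always be smoothed while keeping the twisting class (Theorem \ref{high}).
\end{itemize}

These results fall short of deciding which manifolds are generalized complex for \emph{some} twisting class. Both obstructions need irrational periods; an integral class has $r(H)\leq 1$.

Section \ref{S2} recalls the definitions and the local normal form. Section \ref{S3} develops a construction with control over the twisting class, which is applied to connected sums in Section \ref{S4}. The lower bound is proven in Section \ref{S5}, and higher dimensions are treated in Section \ref{S6}. Two questions are raised in Section \ref{S7}.

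\section{Twisted generalized complex structures}\label{S2}

Manifolds are connected unless stated otherwise, and cohomology has real coefficients. The reference for the following facts is \cite{Gu}.

Let $H$ be a closed real $3$-form on $M$. An \emph{$H$-twisted generalized complex structure} is given by a line bundle $K\subset\wedge^\bullet T^*_\C M$ of pure spinors. Its annihilator $L\subset (TM\oplus T^*M)_\C$ is required to satisfy $L\cap\overline L=0$ and to be closed under the $H$-twisted Courant bracket. Multiplication by $e^B$, for a real $2$-form $B$, changes $H$ by an exact form. Hence only the class of $H$ matters, and it is denoted by the same letter.

The \emph{type} at a point is the lowest degree occurring in a generator of $K$. Its parity is constant. The degree zero component defines a section $s$ of $K^*$. Where $s\neq 0$, the bundle $K$ is generated by $e^{B+i\omega}$, where $\omega$ is symplectic and
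\begin{equation}\label{exact}
H=-dB.
\end{equation}
Conversely, any such pair $(B,\omega)$ defines a structure of type zero. A structure is \emph{stable} if $s$ is transverse to the zero section \cite{CG3}.

In dimension four, an odd structure has type one everywhere. An even structure has type two along $Z=s^{-1}(0)$ and type zero elsewhere. If $Z=M$, then $M$ is a complex surface. Otherwise, the connected components of $Z$ are called the \emph{type change loci}. An even structure orients $M$, by $\omega^2$ where the type is zero, and $M$ has an almost-complex structure compatible with this orientation.

\begin{theorem}[Bailey \cite{Ba}]\label{bailey}
Around a point of type two of a twisted generalized complex four-manifold there are complex coordinates $(z,w)$, a holomorphic function $f$, and a real $2$-form $B$, such that $K$ is generated by $e^B(f+dz\wedge dw)$.
\end{theorem}

These charts are positively oriented. Their transition maps need not be holomorphic.

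\begin{definition}
Let $M$ be closed. A subspace of $H^3(M)$ is \emph{rational} if it is spanned by rational classes. The \emph{rational rank} $r(H)$ is the dimension of the smallest rational subspace that contains $H$.
\end{definition}

Write $H=\sum t_jx_j$, where the $t_j$ form a $\Q$-basis of the span of the periods and the $x_j$ are rational classes. The $x_j$ are independent, and every rational linear form that kills $H$ kills each $x_j$. Thus $r(H)$ is the number used in the introduction. Outside a countable union of hyperplanes, $r(H)=b_3(M)$.

\section{Tools and techniques of construction}\label{S3}

The fibrations and the sums at corners used below come from the work of Cavalcanti--Klaasse \cite{CK} and Cavalcanti--Klaasse--Witte \cite{CKW, CKW2}, and the symplectic form is obtained by Thurston's method \cite{Th}. The construction is carried out in full because the twisting class has to be prescribed.

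\subsection{Torus fibrations over surfaces with corners}

A \emph{labelled surface} consists of the following data.
\begin{itemize}
\item A compact oriented surface with corners $S$, with $\partial S\neq\emptyset$. Its edges are arcs or circles.
\item A flat bundle $\Lambda\to S$ of oriented lattices of rank two.
\item Along each edge $e$, a parallel primitive vector $v_e\in\Lambda$, defined up to sign. The two labels at a corner must form a basis.
\end{itemize}
In the torus bundle $\Lambda_\R/2\pi\Lambda$, collapse the circles in the direction $v_e$ over each edge $e$. The result is a smooth closed four-manifold $M(S)$ with a projection $\pi:M(S)\to S$ that has a section; cf.\ \cite{OR, CKW2}.

Suppose that $e$ is followed by $e'$ along the oriented boundary, and choose signs so that $(v_e,v_{e'})$ is a positive basis. Near this corner, $\pi$ is the map $(z_1,z_2)\mapsto(|z_1|,|z_2|)$ on $\C^2$. With $\theta_j=\arg z_j$, we have
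\[ e=\{z_1=0\},\quad e'=\{z_2=0\},\quad v_e=\partial_{\theta_1},\quad v_{e'}=\partial_{\theta_2}. \]
Over the interior of $S$, let $\Theta=d\theta_1\wedge d\theta_2$, where the angles are dual to any positive basis of $\Lambda$. This is a well defined closed form. Orient $M(S)$ by $-\beta\wedge\Theta$, where $\beta$ is a positive area form on $S$. This agrees with the complex orientation at the corners.

Let $C$ be a component of $\partial S$. Choose a sign for one label and transport it around $C$, passing at each corner to the next label by the rule $\det(v_e,v_{e'})=1$. The vector returns multiplied by a number $\epsilon(C)=\pm1$, called the \emph{sign} of $C$.

\subsection{Structures with prescribed twisting class}

\begin{proposition}\label{build}
Suppose that $\epsilon(C)=1$ for every boundary component $C$, and choose a real number $h_C$ for each of them. Then $M(S)$ has an $H$-twisted generalized complex structure whose type change loci are the sets $\pi^{-1}(C)$, and
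\[ \int_{M(S)}H\wedge\pi^*u=\pm4\pi^2\sum_C h_C\int_Cu\qquad\text{for all }u\in H^1(S). \]
The sign depends only on orientation conventions. If $S$ has no corners, the structure is stable.
\end{proposition}

\begin{proof}
The first step is to construct, near $\pi^{-1}(C)$ and with poles along it, a closed complex $2$-form $\sigma_C$ with these properties.
\begin{enumerate}
\item[(a)] The line spanned by $e^{\sigma_C}$ extends over $\pi^{-1}(C)$ to an untwisted generalized complex structure that has type two there.
\item[(b)] $\im\sigma_C=\beta_C-\Theta+h_C\,d\alpha_C$. Here $\beta_C$ is a positive area form on the interior of a collar of $C$, and locally $\alpha_C=a_1d\theta_1+a_2d\theta_2$ for functions $a_j$ on the base. Moreover, $(d\alpha_C)^2$ is a non-negative multiple of $-\beta_C\wedge\Theta$.
\item[(c)] $\re\sigma_C$ restricts to $-h_C\Theta$ on the torus fibers.
\end{enumerate}

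Assume first that $C$ has corners. Since $\epsilon(C)=1$, the labels can be signed so that all consecutive pairs are positive bases. The charts $\C^2$ at the two ends of an edge then glue, by the monomial map given by the change of basis in $SL(2,\Z)$, to a holomorphic line bundle over a sphere. A neighborhood of $\pi^{-1}(C)$ is the cyclic plumbing of thin disc bundles in these line bundles. It is therefore a complex surface with monomial transition maps. Put $x_j=\log|z_j|$. The forms
\[ \beta_C=dx_1\wedge dx_2,\qquad \alpha_C=x_1d\theta_2-x_2d\theta_1 \]
are invariant under $SL(2,\Z)$, so they are globally defined. Set
\[ \sigma_C=(h_C+i)\,\frac{dz_1\wedge dz_2}{z_1z_2}=(h_C+i)(\beta_C-\Theta+i\,d\alpha_C). \]
Then (b) and (c) hold, with $(d\alpha_C)^2=-2\beta_C\wedge\Theta$. The spinor
\[ z_1z_2\,e^{\sigma_C}=z_1z_2+(h_C+i)\,dz_1\wedge dz_2 \]
is that of a holomorphic Poisson structure, which gives (a).

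Assume next that $C$ has no corners. The monodromy along $C$ fixes the label, so for some $k\in\Z$ a neighborhood of $\pi^{-1}(C)$ is
\[ (D^2\times\R/2\pi\Z\times\R)\big/\,(z,\phi,t)\sim(e^{ik\phi}z,\phi,t+1). \]
Write $z=e^{x+i\theta}$. Choose the directions of $\phi$ and $t$ so that $\Theta=d\theta\wedge d\phi$ and $\beta_C=dx\wedge dt$ is positive. The forms
\[ \vartheta=\frac{dz}{z}-ikt\,d\phi,\qquad \eta=-d\phi+i(dt+h_C\,d\phi) \]
descend to the quotient. Since $d\vartheta\wedge\eta=0$, the form $\sigma_C=\vartheta\wedge\eta$ is closed. Expanding it gives (b) and (c), with $\alpha_C=x\,d\phi$ and $(d\alpha_C)^2=0$. The pure spinor
\[ z\,e^{\sigma_C}=z+(dz-iktz\,d\phi)\wedge\eta \]
is smooth. Along $z=0$ it equals $dz\wedge\eta$, and $dz\wedge\eta\wedge d\bar z\wedge\bar\eta\neq0$. Elsewhere $(\im\sigma_C)^2=-2\beta_C\wedge\Theta\neq0$. Integrability holds where $z\neq0$, hence everywhere by continuity. This proves (a), and $s=z$ vanishes transversally.

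We now glue the models. Choose cutoff functions $\chi_C$ on $S$, supported in disjoint collars and equal to one near $C$. Let $\beta_0$ be a positive area form on the interior of $S$ that equals $\beta_C$ on the support of $\chi_C$. Let $\beta_1\geq0$ be a $2$-form with compact support in the interior, positive on the supports of all the $d\chi_C$. For $A>0$ put $\beta=\beta_0+A\beta_1$, and define
\[ \omega=\beta-\Theta+\sum_Ch_C\,d(\chi_C\alpha_C),\qquad B=\sum_C\chi_C\re\sigma_C. \]
The form $\omega$ is closed. The products of $d(\chi_C\alpha_C)$ with $\beta$ and with $\Theta$ vanish, so
\[ \omega^2=-2\beta\wedge\Theta+\sum_Ch_C^2\,\big(d(\chi_C\alpha_C)\big)^2. \]
By (b), this is positive off the supports of the $d\chi_C$. On these compact sets it is positive once $A$ is large. Near $\pi^{-1}(C)$ we have $B+i\omega=\sigma_C$. Hence $H=-dB$ extends by zero to $M(S)$, and by (a) the spinor $e^{B+i\omega}$ extends to an $H$-twisted structure.

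Finally, let $Y_C$ be the torus bundle over a curve parallel to $C$ and close to it. By Stokes' theorem, $\int H\wedge\pi^*u=\pm\sum_C\int_{Y_C}\re\sigma_C\wedge\pi^*u$. Integration along the fibers and (c) give the formula.
\end{proof}

\begin{example}\label{hopf}
Let $S$ be an annulus with $\Lambda$ trivial and labels $(1,0)$ and $(0,1)$. Then $M(S)=S^1\times S^3$ and both signs are $+1$. Thus every twisting class on $S^1\times S^3$ is carried by a stable structure.
\end{example}

\subsection{Connected sums at corners}\label{sums}

Take two corners of a labelled surface, which is allowed to be disconnected, with charts $(z_1,z_2)$ and $(z_1',z_2')$ as above. Remove small round balls of equal radius, and glue the boundary spheres by one of the maps
\[ (z_1,z_2)=(z_2',\bar z_1')\qquad\text{or}\qquad(z_1,z_2)=(\bar z_2',z_1'). \]
Both maps reverse orientation. The result is the oriented connected sum if the corners lie in different components. If they lie in the same component, it is the sum with $S^1\times S^3$.

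Both maps act on the tori by elements of $SL(2,\Z)$. Hence the new manifold is $M(S')$, where $S'$ is obtained by cutting off the two corners and gluing the resulting arcs. We call the glued arc a \emph{seam}. The incoming edge at each of the two corners now continues, through one end of the seam, as the outgoing edge of the other corner.

\begin{lemma}\label{signs}
This operation multiplies $\prod_C\epsilon(C)$ by $-1$. Replacing one gluing map by the other multiplies by $-1$ the transport through each of the two ends of the seam.
\end{lemma}

\begin{proof}
Let $(v_1,v_2)$ and $(v_1',v_2')$ be the positive bases at the corners. Before the operation, transport sends $v_1\mapsto v_2$ and $v_1'\mapsto v_2'$. After it, the first gluing gives $v_1\mapsto v_2'$ and $v_1'\mapsto-v_2$, and the second gives $v_1\mapsto-v_2'$ and $v_1'\mapsto v_2$. The product of all the $\epsilon(C)$ is the product of the signs at these two junctions and of the signs along the remaining parts of the boundary. The latter are unchanged.
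\end{proof}

\section{Generalized complex structures for every twisting class}\label{S4}

\begin{theorem}\label{exist}
Let $M_0$ be a non-empty connected sum of copies of $\CP$, $\overline{\CP}$ and $S^2\times S^2$, and let $M=M_0\# l(S^1\times S^3)$. Suppose that $b_2^+(M)+l$ is odd and that $\chi(M)\geq0$. Let $H\in H^3(M)$, and let $k$ be an integer with
\[ r(H)+1\leq k\leq l+1,\qquad k\equiv l+1\pmod 2. \]
Then $M$ has an $H$-twisted generalized complex structure with exactly $k$ type change loci.
\end{theorem}

The value $k=l+1$ is allowed for every $H$. The parity hypothesis says that $\chi+\sigma\equiv0\pmod4$, which holds on every almost-complex four-manifold. The existence of a structure for some $H$ is due to \cite{CKW}.

\begin{proof}
The triangle with labels $(1,0),(0,1),(-1,-1)$ gives $\CP$ and has sign $+1$. Reversing the orientation of $\Lambda$ gives $\overline{\CP}$, with sign $(-1)^3$. The square with labels $(1,0),(0,1),(-1,0),(0,-1)$ gives $S^2\times S^2$ and has sign $+1$. In each case the sign is $(-1)^{b_2^++1}$ and the number of corners is $\chi$. Both properties persist under connected sums at corners, by Lemma \ref{signs}. Thus $M_0$ comes from a polygon with $\chi(M_0)=\chi(M)+2l\geq2l$ corners and sign $(-1)^{b_2^++1}$.

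Choose $2l$ of the corners. Divide them, in cyclic order, into $k-1$ consecutive pairs and $(l-k+1)/2$ consecutive quadruples. Glue the two corners of each pair. In each quadruple glue the first corner to the third, and the second to the fourth. The resulting surface $S$ has genus $(l-k+1)/2$ and $k$ boundary components. Moreover $M(S)\cong M$, for any choice of the gluing maps.

By Lemma \ref{signs}, the product of the signs is $(-1)^{b_2^++1+l}=1$. Form a graph with one vertex for each component of $\partial S$, and one edge for each of the $l$ new seams, joining the components that contain its ends. This graph is connected: in going around the original polygon, one passes from a component of $\partial S$ to another only along a seam. An even number of vertices have sign $-1$. Join them in pairs by paths, and switch the gluing map each time a seam is traversed. By Lemma \ref{signs}, all signs become $+1$.

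Since $\pi$ has a section and $b_1(S)=l=b_1(M)$, the map $\pi_*:H_1(M;\R)\to H_1(S;\R)$ is an isomorphism. The boundary curves span a rational subspace of dimension $k-1$. Let $W\subset H^3(M)$ be the Poincar\'e dual subspace. By Proposition \ref{build}, every class in $W$ is the twisting class of a structure with $k$ loci.

As $r(H)\leq k-1\leq l$, the class $H$ lies in some rational subspace of dimension $k-1$. The group $GL(l,\Z)$ is transitive on such subspaces. Each of its elements is induced on $H_1(M;\Z)\cong H^3(M;\Z)$ by an orientation preserving diffeomorphism, obtained by permuting, reversing and sliding the $1$-handles. Transporting the structure by a suitable diffeomorphism completes the proof.
\end{proof}

\section{Type change loci that cannot be avoided}\label{S5}

\subsection{The topology of one locus}

Let $M$ be a closed four-manifold with an even structure, oriented by it, and suppose $Z\neq M$. By Theorem \ref{bailey} and the identity theorem, the interior of $Z$ is closed, and therefore empty. So $Z$ is a complex curve in each chart.

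At $p\in Z$, the degree two part of a generator of $K$ is a multiple of $dz\wedge dw$. It determines a complex structure $I_p$ on $T_pM$, which agrees with that of every chart around $p$. It also gives an isomorphism
\begin{equation}\label{det}
K^*|_Z\cong\det\nolimits_\C(TM|_Z,I).
\end{equation}

Cover $Z$ by finitely many relatively compact charts, and let $F$ be the finite set of points that are singular points of the reduced curve in one of them. Then $Z-F$ is a smooth surface with $I$-complex tangent planes. Let $Z_i$ be the closures of its components, with the complex orientation. Near a point of $F$, each $Z_i$ is a union of branches of a plane curve. Thus $Z_i$ has a fundamental class, and
\begin{equation}\label{pos}
Z_i\cdot Z_j\geq0\qquad\text{for }i\neq j.
\end{equation}
In a chart, $s=f$. Hence $s$ has a winding number $m_i\geq1$ around $Z_i$, and $c_1(K^*)$ is Poincar\'e dual to $D=\sum m_i[Z_i]$.

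The next lemma is the classical adjunction formula for an anticanonical divisor. A topological proof is given, since no complex structure is available on a whole neighborhood of $Z$.

\begin{lemma}\label{adj}
Let $C$ be a type change locus, and put $[C]=\sum_{Z_i\subset C}[Z_i]$. There is a closed connected oriented surface $\Sigma\subset M$ such that
\[ \chi(\Sigma)=\sum_{Z_i\subset C}(m_i-1)\,[Z_i]\cdot[C], \]
and such that $H_1(\Sigma)$ and $H_1(C)$ have the same image in $H_1(M)$.
\end{lemma}

\begin{proof}
For each $p\in F\cap C$ choose a chart, a reduced equation $g$ of $C$, and a small Milnor ball $B_p$. Replace $C\cap B_p$ by $\{g=\delta\tau\}$. Here $\delta>0$ is small, and $\tau$ is a cutoff function equal to one on a smaller ball and zero near $\partial B_p$. The new piece is a copy of the Milnor fiber of a reduced plane curve, which is smooth and connected \cite{Mi}. We obtain a closed connected surface $\Sigma$, homologous to $[C]$ in $U=C\cup\bigcup_pB_p$.

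Since $C\cap B_p$ is a cone, $U$ deformation retracts onto $C$. Collapsing the balls turns the inclusion $\Sigma\subset U$ into the map that collapses the Milnor fibers. These are connected, so $H_1(\Sigma)\to H_1(U)$ is onto. This proves the last assertion.

Give $TM|_U$ the complex structure that equals $I$ along $C$ and comes from the chosen chart on each $B_p$. The two prescriptions agree on $C\cap B_p$. By \eqref{det}, its first Chern class takes the value $D\cdot[C]$ on $\Sigma$. The tangent planes of $\Sigma$ are complex lines, except where $d\tau\neq0$, and there they are $O(\delta)$-close to complex lines. After a small homotopy, $TM|_\Sigma$ is thus the complex direct sum of the tangent and normal bundles. It follows that
\[ D\cdot[C]=\chi(\Sigma)+[C]\cdot[C]. \]
The $Z_i$ that are not contained in $C$ are disjoint from it, and the formula follows.
\end{proof}

\subsection{The lower bound}

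For stable structures, it is known that $H$ is dual to a cycle on the type change set \cite{CG1, CG3}. The proof below uses this fact for arbitrary loci, and shows that on a definite manifold each locus contributes at most one rational direction.

\begin{theorem}\label{lower}
Let $M$ be a closed oriented four-manifold with $b_2^-(M)=0$. An even $H$-twisted generalized complex structure that induces the orientation, and is not of type two everywhere, has at least $r(H)$ type change loci.
\end{theorem}

\begin{proof}
Let $C$ be a locus. Every class has non-negative square, so \eqref{pos} gives $[Z_i]\cdot[C]\geq0$ for $Z_i\subset C$. By Lemma \ref{adj}, $\chi(\Sigma)\geq0$. Thus $\Sigma$ is a sphere or a torus.

For $x,y\in H^1(M)$ we have $(x\cup y)^2=0$, and definiteness gives $x\cup y=0$. Two independent classes on a torus have non-zero product. Hence $H^1(M)\to H^1(\Sigma)$ has rank at most one, and by Lemma \ref{adj} so does $H^1(M)\to H^1(C)$. If there are $k$ loci, then
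\[ V=\ker\big(H^1(M)\to H^1(Z)\big) \]
is a rational subspace of codimension at most $k$.

The set $Z$ is compact and locally conical, so it is a neighborhood retract. A class $u\in V$ therefore vanishes on a neighborhood of $Z$, and is represented by a form with compact support in $M-Z$. There $H$ is exact, by \eqref{exact}. Thus $\int_MH\wedge u=0$. By Poincar\'e duality, the annihilator of $V$ in $H^3(M)$ is a rational subspace of dimension at most $k$. It contains $H$, so $r(H)\leq k$.
\end{proof}

\subsection{The least number of loci}

\begin{theorem}\label{main}
Let $m$ be odd and $l$ even, with $4\leq2l\leq m+1$, and let
\[ M=m\CP\# l(S^1\times S^3). \]
For every $H\in H^3(M)$ there are $H$-twisted generalized complex structures on $M$. The least number $\mu(H)$ of type change loci among all of them satisfies
\[ r(H)\leq\mu(H)\leq\begin{cases}r(H)+1&\text{if $r(H)$ is even,}\\ r(H)+2&\text{if $r(H)$ is odd.}\end{cases} \]
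In particular, one locus suffices for $H=0$, while for almost every $H$ every structure has at least $l$ loci.
\end{theorem}

\begin{proof}
We have $\chi(M)=m+2-2l>0$, and $m+l$ is odd. Theorem \ref{exist} gives existence and the upper bound.

For the lower bound it is enough to check that Theorem \ref{lower} applies to every structure on $M$. Since $\chi-\sigma=2-2l\equiv2\pmod4$, no almost-complex structure induces the reversed orientation. So every even structure induces the positive definite orientation.

An odd structure splits $TM$ into two oriented plane bundles, the tangent and normal bundles of its symplectic foliation. This gives almost-complex structures for both orientations, and is therefore impossible.

If the type were two everywhere, $M$ would be a complex surface with even first Betti number, and hence K\"ahler \cite{BHPV}. As $b_1(M)>0$, the Hard Lefschetz theorem would give a non-zero cup product on $H^1(M)$. On a definite manifold this product vanishes.
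\end{proof}

\begin{example}
On $3\CP\#2(S^1\times S^3)$, let $H$ have periods $1$ and $\sqrt2$ on the two $3$-spheres. There is an $H$-twisted structure with three type change loci, and there is none with fewer than two.
\end{example}

\section{Stable structures in higher dimensions}\label{S6}

Above dimension four, irrational periods can force the type change set to be singular.

\begin{theorem}\label{high}
Let $N$ be a closed oriented manifold of even dimension, possibly a point, and let $M=S^3\times S^3\times N$. Let $x,y\in H^3(M)$ be pulled back from integral generators on the two spheres, and let $H=x+ty$ with $t$ irrational.
\begin{enumerate}
\item No $H$-twisted generalized complex structure on $M$ has type zero on the complement of a closed cooriented submanifold of codimension two. In particular, none is stable.
\item If $N=T^2\times N'$ with $N'$ symplectic, then $M$ has an $H$-twisted structure that has type zero on the complement of a normal crossing union of such submanifolds.
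\end{enumerate}
\end{theorem}

Taking $N$ to be a complex torus or a point gives parallelizable complex manifolds to which (1) applies, in every even dimension from six on.

\begin{proof}
(1) Suppose that $i:Z\to M$ is such a submanifold, possibly empty or disconnected. By \eqref{exact}, $H$ lies in the kernel of $H^3(M)\to H^3(M-Z)$. This kernel is a rational subspace, so it contains both $x$ and $y$. The Thom isomorphism gives $x=i_*a$ and $y=i_*b$ with $a,b\in H^1(Z)$. Let $u$ be pulled back from the orientation class of $N$, and let $e$ be the Euler class of the normal bundle of $Z$. Then
\[ 1=\int_Mx\cup y\cup u=\pm\int_Za\cup b\cup e\cup i^*u. \]
On each component of $Z$, the class $e$ is the restriction of the Poincar\'e dual of that component, which lies in $H^2(M)=H^2(N)$. The product of any such class with $u$ vanishes. So the right hand side is zero, a contradiction.

(2) Write $M=(S^1\times S^3)\times(S^1\times S^3)\times N'$. By Example \ref{hopf}, the first two factors have stable structures with twisting classes $x$ and $ty$. Take their product with the symplectic structure of $N'$.
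\end{proof}

Thus the smoothing theorem of \cite{CKW} has no analogue with fixed twisting class in dimension eight or higher.

\section{On further research}\label{S7}

Theorem \ref{lower} leaves integral classes untouched, and Theorem \ref{high} does not exclude structures of positive generic type. This suggests the following problems.

\begin{question}
Is there a generalized complex four-manifold on which every structure, for every twisting class, has at least two type change loci?
\end{question}

\begin{question}
Is there a closed manifold that is generalized complex for one twisting class and not for another?
\end{question}

\end{document}
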